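\documentclass[12pt,english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}

\title{A Richman Theorem for Any Number of Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a two-player bidding game with equal budgets, a player can force every objective that she achieves with probability above $1/2$ when turns are assigned at random \citep{LLPU}.
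We prove a theorem of this kind for any number of players, with a constant that does not depend on their number.
If the winning bid is taxed progressively, then each of $n\ge3$ players can force, against all the others together, every objective that she achieves with probability $4/5$ when each turn is hers with probability $1/n$.
A second mechanism gives an absolute constant for arbitrary shares and for all coalitions.
In particular, agents with arbitrary monotone valuations can secure constant quantile shares of goods that arrive in adversarial order.
\end{abstract}

\section{Introduction}

\citet{LLPU,LLPSU} studied Richman games, in which two players bid for the right to make each move and the higher bidder pays the other.
Richman's theorem compares such a game with the random-turn game, in which a fair coin selects the mover.
The fraction of the money that a player needs in order to win equals her probability of losing the random-turn game.
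With equal budgets, she can therefore force every objective that she would miss with probability below $1/2$ under random turns.
The auction replaces the lottery by a sure outcome that is at least as good, for both players, as the median of the lottery.

Most of the theory of bidding games is confined to two players.
This includes the fairness theorem of \citet{MKT}, by which a player holding a fraction $x$ of the money obtains, in equilibrium, an allocation that she weakly prefers to a fraction $x$ of all allocations.
\citet{AHI} point to games with more players as unexplored.
\citet{AM26} and \citet{BGHKMN} have recently begun to study them, as games on graphs.

We consider the problem of extending the median guarantee to $n$ players, which we formulate as follows.
Call the \emph{risk} of an objective the probability that the player misses it when each turn is hers with probability $1/n$ and the remaining turns are played against her.
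Is there a constant $c>0$, independent of $n$, and a way of assigning the turns under which every player can force every objective of risk at most $c$?

Richman's argument is linear, and it extends only to $c=1/n$.
This is the level of the union bound and of the potential method of \citet{ES}.
For constant $c$, a random assignment of the turns may disappoint $cn$ players on average, while the mechanism is not allowed to disappoint any.

We show that the answer is yes.
Theorem~\ref{thm:equal} gives $c=1/5$ for every $n\ge3$, using a first-price auction with artificial money.
Theorem~\ref{thm:unequal} gives $c=1/400$ for arbitrary unequal shares, and Corollary~\ref{cor:coalitions} extends it to all coalitions.
No mechanism can work for all $n$ with $c>1/e$ (Proposition~\ref{prop:upper}).
Thus the order of the guarantee is settled, but we do not determine the best constant.

Neither mechanism uses randomness, and neither knows the game, its length, or the objectives.
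The guarantees hold on every play.
The first mechanism is a variant of the taxman games of \citet{LLPSU}.
The difference is that the tax rate grows with the bid: small bids are shared out almost equally, and large bids are returned almost in proportion to wealth.

The closest results with constants independent of $n$ concern indivisible goods.
\citet{BFHN} defined quantile shares and asked whether a constant quantile is feasible for all monotone valuations.
\citet{JMR} derived the optimal constant $1/e$ from the rainbow Erd\H{o}s matching conjecture, and the cases of the conjecture needed there have now been proved by \citet{Ling}, partly with computer assistance.
That constant is better than ours.
It applies to the existence of an allocation of private goods, chosen with all valuations at hand, among agents with equal entitlements.
Our theorems give each agent a strategy that secures her share by herself, with each good assigned irrevocably on arrival.
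They also cover unequal entitlements and arbitrary sequences of public decisions, where a player's prospects depend on what the others choose.

The proofs are self-contained, and they use the following known ideas.
We judge a mechanism by what each player can secure against the collusion of all the others, and we let it track anticipated values, as in the guaranteed-utility mechanisms of \citet{CLRT} and \citet{Cs25}; the guarantees in those papers are in expectation.
The convex-concave potential of Section~\ref{sec:equal} plays the part that the Gaussian distribution function plays in the proof of Ehrhard's inequality by \citet{Borell}.
The inequality of Section~\ref{sec:unequal} is a one-sided two-point norm inequality, related to the restricted hypercontractivity of \citet{NPY}.

\section{Illustrative example: one turn out of four}

There are three players, and each starts with one unit of money.
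Suppose that player 1 needs to make at least one of the next four moves.
Her risk is $(2/3)^4=16/81<1/5$.

In the auction of Section~\ref{sec:equal}, a winning bid $w$ is split into a tax
\[
    T(w)=\max\Bigl\{\frac{w^2}{2+w},\ w-1\Bigr\}
\]
and a remainder $w-T(w)$.
The remainder is divided equally among all the players, and the tax is divided in proportion to their accounts.
The winner may use her own part of the proceeds to pay her bid.

One turn removes all of player 1's risk, so she bids as much as she can afford.
If an opponent matches each of her bids and wins the tie, then the play develops as follows.
The last row shows the risk that her account is able to cover; the function $F$ is defined in \eqref{eq:F}.
\[
\begin{array}{l|ccc}
\text{round} & 1 & 2 & 3\\ \hline
\text{account } y & 1 & 3/2 & 8/3\\
\text{bid} & 3/2 & 8/3 & 19\\
\text{risk} & 16/81 & 8/27 & 4/9\\
F(y) & 1/5 & 1/3 & 3/5
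\end{array}
\]
Nobody can match the third bid, because losing to it would leave her with more money than exists.

In a general game, a turn removes only a part of the risk.
The player then bids the amount that would leave her just enough money to cover the rest.
The content of the proof is that losing the auction always raises her account enough to cover her increased risk.

\section{The general setup}

The set of players is $\N=\{1,\ldots,n\}$, where $n\ge2$.
Player $i$ has a share $\alpha_i>0$, and $\sum_{i\in\N}\alpha_i=1$.

\paragraph{Games.}
A game is a finite rooted tree.
Play starts at the root and ends at a leaf, called the outcome.
Each other vertex is a \emph{decision position} or an \emph{environment position}.
At a decision position, one player receives the turn and moves to a child of her choice.
At an environment position, an adversary chooses the child.
An \emph{objective} is any set of outcomes.

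\paragraph{Risk.}
Fix an objective and a share $\alpha$.
Let $q=0$ on the outcomes in the objective and $q=1$ on the other outcomes.
For any other position $x$, let $\ul q(x)$ and $\ol q(x)$ be the minimum and the maximum of $q$ over the children of $x$, and put
\begin{equation}\label{eq:risk}
    q(x)=
    \begin{cases}
        \alpha\,\ul q(x)+(1-\alpha)\,\ol q(x) & \text{at a decision position},\\
        \ol q(x) & \text{at an environment position}.
    \end{cases}
\end{equation}
The \emph{$\alpha$-risk} of the objective is the value of $q$ at the root.
It is the probability of missing the objective under optimal play, when each turn belongs to the player independently with probability $\alpha$ and all other moves are made against her.

\paragraph{Mechanisms.}
At each decision position, a mechanism collects a message from every player and assigns the turn.
It sees only the messages sent so far.
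A player \emph{forces} an objective if she has a strategy under which the outcome belongs to the objective, whatever the other players and the environment do.
The others may know her objective and see her current message before sending theirs.

\begin{Def}
A mechanism has {\bf level} $c$ if, in every game, every player $i$ can force every objective whose $\alpha_i$-risk is at most $c$.
\end{Def}

\paragraph{Utilities.}
Suppose that player $i$ has a utility function $u_i$ on the outcomes.
Let $t_i$ be the largest number for which the objective $\{u_i\ge t_i\}$ has $\alpha_i$-risk at most $c$, where $c<1$.
A mechanism of level $c$ lets her obtain at least $t_i$ on every play.
Hence her expected utility is at least $t_i$ in every Nash equilibrium.
Moreover, all the players can use their forcing strategies at the same time, so some outcome satisfies $u_i\ge t_i$ for all $i$.

\section{Equal shares: the progressive auction}\label{sec:equal}

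In this section $n\ge3$, and every share equals $p=1/n$.
For $w,y\ge0$, define
\begin{equation}\label{eq:L}
    T(w)=\max\Bigl\{\frac{w^2}{2+w},\ w-1\Bigr\},
    \qquad
    L_w(y)=y+p\bigl(w-T(w)\bigr)+p\,T(w)\,y .
\end{equation}
Both $T(w)$ and $w-T(w)=\min\{2w/(2+w),\,1\}$ are continuous and nondecreasing.
Hence so is $w\mapsto L_w(y)$.

\begin{Def}
In the {\bf progressive auction}, each player $i$ has an account $y_i$, initially equal to $1$.
At a decision position, she submits a bid $w_i\ge0$ satisfying $w_i\le L_{w_i}(y_i)$.
A highest bidder receives the turn, with ties broken arbitrarily.
If the winning bid is $w$, then every account $y_j$ is replaced by $L_w(y_j)$, and $w$ is then subtracted from the winner's account.
\end{Def}

The bid $0$ is always allowed, and the accounts stay nonnegative.
Their sum stays equal to $n$, since $\sum_jy_j=n$ implies $\sum_jL_w(y_j)=n+w$.
Also, every account stays strictly below $n$.
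Indeed, a zero bid changes nothing, and after a positive bid each of the $n-1\ge2$ losers has a positive account.

Define
\begin{equation}\label{eq:F}
    g(y)=
    \begin{cases}
        y+\frac14(1-y)^3 & \text{if } 0\le y\le1,\\[2pt]
        y & \text{if } 1\le y\le2,\\[2pt]
        4-4/y & \text{if } y\ge2,
    \end{cases}
    \qquad\qquad
    F(y)=\frac{4g(y)-1}{15}.
\end{equation}
The function $F$ is continuous and strictly increasing, with
\[
    F(0)=0,\qquad F(1)=\frac15,\qquad F(y)<1\quad(y\ge0).
\]

\begin{Lemma}[One-round inequality]\label{lem:round}
Let $0<p\le1/3$ and $y,w\ge0$, and assume that $w\le L_w(y)$. Then
\[
    (1-p)\,F\bigl(L_w(y)\bigr)+p\,F\bigl(L_w(y)-w\bigr)\ \ge\ F(y).
\]
\end{Lemma}

The proof is in Appendix~\ref{app:round}.
Informally, if a player won with probability $p$, then the tax would move her expected account away from $1$.
A poor player can bear this loss because $F$ is convex near her account.
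A rich player needs the gain because $F$ is concave near hers.

\begin{Theorem}[Richman theorem for equal shares]\label{thm:equal}
For every $n\ge3$, the progressive auction has level $1/5$.
\end{Theorem}

\begin{proof}
Fix a player and an objective whose $p$-risk is at most $1/5$.
Write $x$ for the current position and $y$ for her current account.
We give a strategy that maintains
\begin{equation}\label{eq:invariant}
    q(x)\le F(y).
\end{equation}
This holds at the root, and a move of the environment cannot increase $q$.

Consider a decision position, and abbreviate $\ul q=\ul q(x)$ and $\ol q=\ol q(x)$.
Since $0\le\ul q\le q(x)\le F(y)$, there is a $z\in[0,y]$ with $F(z)=\ul q$.
The continuous function $w\mapsto L_w(y)-w$ equals $y$ at $w=0$.
For $w\ge2$ it is affine with slope $py-1$, which is negative because $y<n$.
Therefore some $w\ge0$ satisfies $L_w(y)-w=z$.
The player bids this $w$, which is allowed because $z\ge0$.

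If she wins, then she moves to a child of risk $\ul q$ and her account becomes $z$.
So \eqref{eq:invariant} is preserved.

If she loses, then the winning bid is some $w'\ge w$, and her account becomes $L_{w'}(y)\ge L_w(y)$.
By Lemma~\ref{lem:round}, \eqref{eq:invariant} and \eqref{eq:risk},
\[
    (1-p)\,F\bigl(L_w(y)\bigr)\ \ge\ F(y)-p\,\ul q\ \ge\ q(x)-p\,\ul q\ =\ (1-p)\,\ol q .
\]
Hence \eqref{eq:invariant} is preserved, whichever move the winner makes.

At the outcome, \eqref{eq:invariant} gives $q<1$.
Thus $q=0$, and the outcome belongs to the objective.
\end{proof}

The strategy uses only the player's own account and the number $\ul q(x)$.

\section{Arbitrary shares: the tournament mechanism}\label{sec:unequal}

For unequal shares, we merge the players in pairs until one group remains.
The risk of a group will be a function of the risks of its two parts.
The following definition says that the group can then be treated as a single player who holds the sum of the two shares.

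\begin{Def}
Let $0<\alpha_1\le\alpha_2$ and $\alpha=\alpha_1+\alpha_2\le1$.
A coordinatewise nondecreasing function $M:[0,\infty)^2\to[0,\infty)$ is a {\bf merging rule} for $(\alpha_1,\alpha_2)$ if, for all $0\le\ul r_i\le\ol r_i$ and $r_i=\alpha_i\ul r_i+(1-\alpha_i)\ol r_i$ $(i=1,2)$,
\begin{equation}\label{eq:merge}
    \alpha\min\bigl\{M(\ul r_1,\ol r_2),\,M(\ol r_1,\ul r_2)\bigr\}
    +(1-\alpha)\,M(\ol r_1,\ol r_2)
    \ \le\ M(r_1,r_2).
\end{equation}
\end{Def}

The sum $r_1+r_2$ is always a merging rule, but under it the risks accumulate.
We need rules under which small risks stay small.

\begin{Lemma}[Merging rules]\label{lem:merge}
Let $s=\alpha_2/\alpha\in[1/2,1)$. The following functions are merging rules for $(\alpha_1,\alpha_2)$:
\begin{enumerate}
    \item $M(r_1,r_2)=(\sqrt{r_1}+\sqrt{r_2})^k$, whenever $2\le k\le\min\{2+4s(1-s),\ 2/s\}$;
    \item $M(r_1,r_2)=(r_1+\sqrt{r_2})^k$, whenever $1\le k\le 2/(2-s)$.
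\end{enumerate}
\end{Lemma}

The proof is in Appendix~\ref{app:merge}.

\paragraph{The tree.}
Start with the singleton groups, and repeatedly merge two groups of smallest total share, as in the construction of \citet{Huffman}.
This gives a binary tree of groups with root $\N$.
Write $\alpha_G$ for the total share of a group $G$.
If $G$ is not a singleton, let $G_1,G_2$ be its two parts, with $\alpha_{G_1}\le\alpha_{G_2}$, and put $s_G=\alpha_{G_2}/\alpha_G$.

If $G_2$ is not a singleton, then $s_G\le2/3$.
To see this, let $\beta\ge\alpha_{G_2}/2$ be the share of the heavier part of $G_2$.
When $G_2$ was formed, every other remaining group had share at least $\beta$.
The same is then true of every group formed later.
Hence $\alpha_{G_1}\ge\beta\ge\alpha_{G_2}/2$.

Assign to $G$ the function
\begin{equation}\label{eq:MG}
    M_G(r_1,r_2)=
    \begin{cases}
        (\sqrt{r_1}+\sqrt{r_2})^{26/9} & \text{if } s_G\le2/3,\\[2pt]
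        (\sqrt{r_1}+\sqrt{r_2})^{5/2} & \text{if } 2/3<s_G\le4/5,\\[2pt]
        (r_1+\sqrt{r_2})^{5/3} & \text{if } s_G>4/5.
    \end{cases}
\end{equation}
By Lemma~\ref{lem:merge}, it is a merging rule for $(\alpha_{G_1},\alpha_{G_2})$ in all three cases.

\begin{Def}
In the {\bf tournament mechanism}, each player $i$ has a declared risk $r_i$, initially equal to $1/400$.
The declared risks of the larger groups are given by $r_G=M_G(r_{G_1},r_{G_2})$.
At a decision position, player $i$ reports a number $\ul r_i\in[0,r_i]$, and $\ol r_i$ is defined by $r_i=\alpha_i\ul r_i+(1-\alpha_i)\ol r_i$.
The mechanism computes, from the singletons upwards,
\[
    \ol r_G=M_G(\ol r_{G_1},\ol r_{G_2}),
    \qquad
    \ul r_G=\min\bigl\{M_G(\ul r_{G_1},\ol r_{G_2}),\ M_G(\ol r_{G_1},\ul r_{G_2})\bigr\}.
\]
The turn starts at $\N$.
A group $G$ passes it to $G_1$ if the first term attains this minimum, and to $G_2$ otherwise.
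The player $j$ who receives the turn gets the new declared risk $\ul r_j$, and every other player $i$ gets $\ol r_i$.
\end{Def}

\begin{Theorem}[Richman theorem for arbitrary shares]\label{thm:unequal}
For every $n\ge2$ and every vector of shares, the tournament mechanism has level $1/400$.
\end{Theorem}

\begin{proof}
We first show that all declared risks stay below $1$, for arbitrary reports.

Initially $r_G\le1/100$ for every group $G$.
This follows by induction up the tree.
In the first case of \eqref{eq:MG}, we have $r_G\le(1/5)^{26/9}$.
In the other two cases $G_2$ is a singleton, so $\sqrt{r_{G_2}}=1/20$, and $r_G$ is at most $(3/20)^{5/2}$ or $(3/50)^{5/3}$, respectively.
These three numbers are below $1/100$, because
\[
    5^{26}>10^{18},\qquad (3/20)^5<10^{-4},\qquad (3/50)^5<10^{-6}.
\]

Now consider one round.
By \eqref{eq:merge} and the monotonicity of $M_G$, induction up the tree gives
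\[
    \ul r_G\le\ol r_G,
    \qquad
    \alpha_G\,\ul r_G+(1-\alpha_G)\,\ol r_G\le r_G
\]
for every group $G$.
A second induction shows that the new declared risk of $G$ is $\ul r_G$ if $G$ contains the mover, and $\ol r_G$ otherwise.
The root contains the mover and has share $1$.
Therefore $r_\N$ never increases, and it stays below $1$.
For each function in \eqref{eq:MG}, a value below $1$ requires both arguments to be below $1$.
Going down the tree, we conclude that $r_i<1$ for every player at all times.

Finally, fix a player $i$ and an objective whose $\alpha_i$-risk is at most $1/400$.
She maintains $q(x)\le r_i$, which holds at the root and is preserved by the environment.
At a decision position, she reports $\ul r_i=\ul q(x)\le q(x)\le r_i$.
Then $\ol r_i\ge\ol q(x)$ by \eqref{eq:risk}.
If she receives the turn, she moves to a child of risk $\ul q(x)$; otherwise the new risk is at most $\ol q(x)$.
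In both cases the inequality is preserved.
At the outcome we have $q\le r_i<1$, so $q=0$.
\end{proof}

\begin{Corollary}[Coalitions]\label{cor:coalitions}
For every vector of shares, there is a mechanism in which every nonempty $S\subseteq\N$ can jointly force every objective whose $\bigl(\sum_{i\in S}\alpha_i\bigr)$-risk is at most $1/400$.
\end{Corollary}

\begin{proof}
Before play begins, each player names a set containing herself.
A set named by all of its members becomes a block, and the remaining players become singleton blocks.
The blocks partition $\N$.
Run the tournament mechanism on the blocks, each represented by its first member; if there is only one block, give it every turn.
The members of $S$ can make $S$ a block, and Theorem~\ref{thm:unequal} applies to it whatever the other blocks are.
\end{proof}

\begin{Note}
Both theorems extend to infinite play on a finite directed graph, with the risk defined as the limit of the finite-horizon risks.
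If the objective is to avoid a set of positions, then the limit satisfies \eqref{eq:risk} outside this set and equals $1$ on it.
The strategies above keep $q<1$, so the set is never entered.
If the objective is to reach a set of positions and its risk is strictly below the level, then the theorems apply to a long enough finite horizon.
\end{Note}

\section{A quantitative application: online allocation of goods}

There are $m$ indivisible goods.
Agent $i$ has a monotone valuation $v_i$ on the sets of goods, with arbitrary complementarities.
She knows the set of goods and her own valuation in advance; the mechanism knows neither.
An adversary chooses the next good to arrive after seeing all earlier assignments, and each good must be assigned on arrival.

Let $X_i$ contain each good independently with probability $\alpha_i$.
The \emph{$c$-quantile share} of agent $i$ is
\[
    \tau_i(c)=\min\bigl\{t:\ \P\bigl(v_i(X_i)\le t\bigr)\ge c\bigr\}.
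\]
For equal shares, this is the definition of \citet{BFHN}.

\begin{Corollary}[Collusion-proof online quantile shares]\label{cor:goods}
Let the agent who receives the turn choose the recipient of the current good.
Under the progressive auction, with $n\ge3$ equal shares, each agent $i$ can force a bundle of value at least $\tau_i(1/5)$.
Under the tournament mechanism, with arbitrary shares, she can force a bundle of value at least $\tau_i(1/400)$.
\end{Corollary}

\begin{proof}
The choices of the adversary are environment positions.
Let the objective of agent $i$ be a bundle of value at least $t=\tau_i(c)$.
Consider a position where she holds $S$ and the set of unassigned goods is $R$.
We claim that its risk is
\[
    \P\bigl(v_i(S\cup(X_i\cap R))<t\bigr).
\]
This follows by backward induction.
The expression does not depend on which good comes next.
At a decision position, monotonicity shows that it is minimized by giving the good to $i$ and maximized by giving it to another agent.
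So \eqref{eq:risk} is the law of total probability.

At the root, the risk is $\P(v_i(X_i)<t)<c$.
Now apply Theorem~\ref{thm:equal} or Theorem~\ref{thm:unequal}.
\end{proof}

With equal shares, $X_i$ is the bundle of agent $i$ in a uniformly random allocation.
Thus each agent can force an allocation that she weakly prefers to at least one fifth of all $n^m$ allocations.
This is a many-player counterpart of the satisfaction guarantee of \citet{MKT}.

\subsection{An upper bound}

The standard example of \citet{BFHN} bounds the level of every mechanism.

\begin{Proposition}\label{prop:upper}
With $n$ equal shares, no mechanism has level $(1-1/n)^{n-1}$.
Hence no constant $c>1/e$ is attainable for all $n$.
\end{Proposition}

\begin{proof}
Take $n-1$ goods, and let the objective of each agent be to receive at least one of them.
Each objective has risk $(1-1/n)^{n-1}$.
If all of them could be forced, then playing the $n$ forcing strategies together would give every agent a good, which is impossible.
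\end{proof}

\section{Open questions}

\begin{Question}
With $n\ge3$ equal shares, is every level below $(1-1/n)^{n-1}$ attainable?
For $n=2$ the corresponding statement is Richman's theorem.
\end{Question}

\begin{Question}
Is the best level for arbitrary shares smaller than the best level for equal shares?
Can a constant level for arbitrary shares be obtained from a single auction with one account per player?
\end{Question}

\begin{thebibliography}{99}

\bibitem[Avni et~al.(2018)]{AHI}
Avni, G., T.~A. Henzinger, and R.~Ibsen-Jensen (2018).
Infinite-duration poorman-bidding games. arXiv:1804.04372.

\bibitem[Avni and Murra(2026)]{AM26}
Avni, G. and F.~Murra (2026).
Multi-player discrete-bidding games; determinacy, equilibria, and complexity. arXiv:2607.27456.

\bibitem[Babichenko et~al.(2024)]{BFHN}
Babichenko, Y., M.~Feldman, R.~Holzman, and V.~V. Narayan (2024).
Fair division via quantile shares. In \emph{Proceedings of STOC 2024}.

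\bibitem[Borell(2003)]{Borell}
Borell, C. (2003).
The Ehrhard inequality. \emph{Comptes Rendus Math\'ematique} 337, 663--666.

\bibitem[Brice et~al.(2026)]{BGHKMN}
Brice, L., E.~Goharshady, T.~Henzinger, P.~Kebis, K.~Mallik, and S.~P. Nayak (2026).
Multiplayer bidding games. arXiv:2612.02136.

\bibitem[Cs\'oka(2025)]{Cs25}
Cs\'oka, E. (2025).
Prior-free collusion-proof dynamic mechanisms. arXiv:2511.15727.

\bibitem[Cs\'oka et~al.(2024)]{CLRT}
Cs\'oka, E., H.~Liu, A.~Rodivilov, and A.~Teytelboym (2024).
A collusion-proof efficient dynamic mechanism. Working paper, SSRN 4419623.

\bibitem[Erd\H{o}s and Selfridge(1973)]{ES}
Erd\H{o}s, P. and J.~L. Selfridge (1973).
On a combinatorial game. \emph{Journal of Combinatorial Theory, Series A} 14, 298--301.

\bibitem[Huffman(1952)]{Huffman}
Huffman, D.~A. (1952).
A method for the construction of minimum-redundancy codes. \emph{Proceedings of the IRE} 40, 1098--1101.

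\bibitem[Jain et~al.(2026)]{JMR}
Jain, V., C.~Mizgerd, and S.~Ravichandran (2026).
Thinned quantile shares are universally feasible. arXiv:2605.04300.

\bibitem[Lazarus et~al.(1996)]{LLPU}
Lazarus, A.~J., D.~E. Loeb, J.~G. Propp, and D.~Ullman (1996).
Richman games. In \emph{Games of No Chance}, MSRI Publications 29. arXiv:math/9502222.

\bibitem[Lazarus et~al.(1999)]{LLPSU}
Lazarus, A.~J., D.~E. Loeb, J.~G. Propp, W.~R. Stromquist, and D.~H. Ullman (1999).
Combinatorial games under auction play. \emph{Games and Economic Behavior} 27, 229--264.

\bibitem[Ling(2026)]{Ling}
Ling, Z. (2026).
On the Erd\H{o}s matching conjecture and its rainbow version. arXiv:2612.27190.

\bibitem[Meir et~al.(2018)]{MKT}
Meir, R., G.~Kalai, and M.~Tennenholtz (2018).
Bidding games and efficient allocations. \emph{Games and Economic Behavior} 112. arXiv:1311.0913.

\bibitem[Nourdin et~al.(2020)]{NPY}
Nourdin, I., G.~Peccati, and X.~Yang (2020).
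Restricted hypercontractivity on the Poisson space. \emph{Proceedings of the American Mathematical Society} 148.

\end{thebibliography}

\newpage
\appendix

\section{Proofs of the two inequalities}

\subsection{The one-round inequality}\label{app:round}

We first record two estimates for the tax.

\begin{Lemma}\label{lem:tax}
Let $0\le u\le2$ and $d\ge0$. Put $w=u+d$ and $v=2d/(2+d)$. Then
\begin{align}
    ud&\le2\,T(w),\label{eq:taxA}\\
    ud+wv&\le(2+v)\,T(w).\label{eq:taxB}
\end{align}
\end{Lemma}

\begin{proof}
Inequality \eqref{eq:taxA} follows from $T(w)\ge w^2/(2+w)$ and
\[
    2w^2-ud(2+w)=2u^2+(2-u)dw\ge0.
\]
After multiplication by $2+d$, inequality \eqref{eq:taxB} reads $K\le4(1+d)T(w)$, where $K=d(4u+ud+2d)$.
If $d\le2$, use $T(w)\ge w^2/(2+w)$ and
\[
    4(1+d)w^2-(2+w)K=u^2(4-d^2)+(2-u)d^3\ge0.
\]
If $d\ge2$, use $T(w)\ge w-1$ and
\[
    4(1+d)(w-1)-K=4u-4+(2-u)d^2\ge4. \qedhere
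\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Write $T=T(w)$, $a=L_w(y)$ and $b=a-w\ge0$.
Let $Z$ equal $a$ with probability $1-p$ and $b$ with probability $p$.
Since $F$ is an increasing affine function of $g$, we must show that $\E g(Z)\ge g(y)$.
By \eqref{eq:L}, the mean $\mu=\E Z=a-pw$ satisfies
\begin{equation}\label{eq:mean}
    \mu-1=(1+pT)(y-1).
\end{equation}

\medskip\noindent\emph{Accounts $y\le1$.}
Here $(1-p)a\le\mu\le1$, so $w\le a\le3/2$.
Consequently $T=w^2/(2+w)\le w^2/2$.
Put $t=1-y\ge0$ and $t'=1-\mu=(1+pT)t\ge t$.
Using $p\le1/3$, we get
\[
    \E(1-Z)^3
    =t'^3+3t'p(1-p)w^2+p(1-p)(1-2p)w^3
    \ \ge\ t^3+2tpw^2
    \ \ge\ t^3+4tpT.
\]
On $[0,2]$ we have $g(z)\ge z+\frac14(1-z)^3$.
Since $\mu=y-tpT$, it follows that
\[
    \E g(Z)\ge\mu+\tfrac14t^3+tpT=g(y).
\]

\medskip\noindent\emph{Accounts $y\ge1$.}
Let $h(z)=z$ for $z\le2$, and $h(z)=4-4/z$ for $z\ge2$.
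Then $h$ is increasing, $h(z)\le z$, $h\le g$, and $h(y)=g(y)$.
So it suffices to prove that $H:=\E h(Z)\ge h(y)$.

If $a\le2$, then $H=\mu\ge y\ge h(y)$ by \eqref{eq:mean}.

If $b\ge2$, then $H\ge2$, which is enough when $y\le2$.
When $y\ge2$, we use $ab\ge2(2+w)$ to obtain
\[
    \mu\,\E\frac1Z
    =1+\frac{p(1-p)w^2}{ab}
    \ \le\ 1+\frac{pT}{2}
    \ \le\ 1+pT\Bigl(1-\frac1y\Bigr)
    =\frac\mu y .
\]
Hence $H=4-4\,\E(1/Z)\ge h(y)$.

It remains to treat $b<2<a$.
Put $u=2-b$, $d=a-2$ and $v=h(a)-2=2d/(2+d)$.
Then Lemma~\ref{lem:tax} applies, and
\[
    H=2+(1-p)v-pu .
\]

Suppose first that $H\le2$, that is, $\theta:=(1-p)v/(pu)\le1$.
Since $pu\le1$, we have $H-1=1-pu(1-\theta)\ge\theta$.
The identity $d-v=vd/2$ and \eqref{eq:taxA} give
\[
    \mu-H=(1-p)(d-v)=\theta p\,\frac{ud}{2}\le\theta pT\le pT(H-1).
\]
Thus $\mu-1\le(1+pT)(H-1)$.
By \eqref{eq:mean}, $H\ge y\ge h(y)$.

Suppose now that $H\ge2$.
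Then $\sigma:=(1-p)(u+v)=H-2+u$ lies in $[u,u+v]$.
We have $a(4-h(a))=4$ and $b(4-h(b))=4-u^2$, while the covariance of $Z$ and $h(Z)$ is $p(1-p)w(u+v)=pw\sigma$.
Therefore
\[
    \mu(4-H)=4+p(w\sigma-u^2).
\]
The inequality $w\sigma-u^2\le T(2-u+\sigma)$ is affine in $\sigma$.
At $\sigma=u$ it is \eqref{eq:taxA}, and at $\sigma=u+v$ it is \eqref{eq:taxB}.
So it holds on the whole interval, and we obtain $\mu(4-H)\le4+pTH$.
Equivalently,
\[
    (\mu-1)(4-H)\le(1+pT)H .
\]
Since $H<4$, equation \eqref{eq:mean} now gives $y\le4/(4-H)$.
The right-hand side is at least $2$, and hence $h(y)\le h\bigl(4/(4-H)\bigr)=H$.
\end{proof}

\subsection{The merging rules}\label{app:merge}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Let $\xi_\beta$ denote a Bernoulli random variable with mean $\beta$, and write $\|\cdot\|_k$ for the $L^k$ norm.
Put $(k_1,k_2)=(2,2)$ in item 1 and $(k_1,k_2)=(1,2)$ in item 2, so that $M(r_1,r_2)=(r_1^{1/k_1}+r_2^{1/k_2})^k$.
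Define
\[
    Y_i=\ol r_i^{\,1/k_i},
    \qquad
    w=\max_{i=1,2}\bigl(Y_i-\ul r_i^{1/k_i}\bigr),
    \qquad
    N_i=\bigl\|(Y_i-w\xi_{\alpha_i})_+\bigr\|_{k_i}.
\]
Then $0\le w\le\max\{Y_1,Y_2\}$, and the left-hand side of \eqref{eq:merge} equals $\|Y_1+Y_2-w\xi_\alpha\|_k^k$.
Moreover, $\ul r_i^{1/k_i}\ge(Y_i-w)_+$ implies $r_i^{1/k_i}\ge N_i$.
It is therefore enough to prove that
\begin{equation}\label{eq:norm}
    \|Y_1+Y_2-w\xi_\alpha\|_k\le N_1+N_2
\end{equation}
for all $Y_1,Y_2\ge0$ and $0\le w\le\max\{Y_1,Y_2\}$.
This inequality is homogeneous in $(Y_1,Y_2,w)$, and it is trivial if $Y_1=Y_2=0$.

\medskip\noindent\emph{Item 1.}
For $0\le w\le1$, the concavity of $z\mapsto z^{2/k}$ gives
\begin{equation}\label{eq:tangent}
    \|1-w\xi_\alpha\|_k^2\le1-\frac{2\alpha}{k}\bigl(1-(1-w)^k\bigr).
\end{equation}

Assume first that $w\le\min\{Y_1,Y_2\}$, and normalize $Y_1+Y_2=1$.
Since $k\ge2$, Taylor's formula gives $(1-w)^k\le1-kw+\frac12k(k-1)w^2$.
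So \eqref{eq:tangent} implies
\[
    \|1-w\xi_\alpha\|_k^2\le1-2\alpha w+(k-1)\alpha w^2 .
\]
Put $\sigma_i=\sqrt{\alpha_i(1-\alpha_i)}$.
Then $N_i$ is the length of the plane vector $(Y_i-\alpha_iw,\ \sigma_iw)$, and the triangle inequality gives
\[
    (N_1+N_2)^2\ge1-2\alpha w+\bigl(\alpha^2+(\sigma_1+\sigma_2)^2\bigr)w^2 .
\]
It remains to compare the coefficients of $w^2$.
Let $P=s(1-s)\le1/4$, so that $\alpha_1\alpha_2=\alpha^2P$ and $\sqrt P\ge2P$.
By the Cauchy--Schwarz inequality,
\[
    \sqrt{(1-\alpha_1)(1-\alpha_2)}
    =\sqrt{(1-\alpha+\alpha_2)(1-\alpha+\alpha_1)}
    \ge1-\alpha+\alpha\sqrt P .
\]
Therefore
\begin{align*}
    \alpha^2+(\sigma_1+\sigma_2)^2
    &=\alpha+2\alpha_1\alpha_2+2\sigma_1\sigma_2\\
    &\ge\alpha\bigl(1+4\alpha P+2(1-\alpha)\sqrt P\bigr)
    \ \ge\ \alpha(1+4P)\ \ge\ (k-1)\alpha .
\end{align*}
This proves \eqref{eq:norm} when $w\le\min\{Y_1,Y_2\}$.

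Assume next that $Y_i<w\le Y_j$, where $\{i,j\}=\{1,2\}$.
Normalize $Y_j=1$, keep $w$ fixed, and let $Y_i$ vary in $[0,w]$.
On this interval $N_i=Y_i\sqrt{1-\alpha_i}$ is linear in $Y_i$, and the left-hand side of \eqref{eq:norm} is convex in $Y_i$.
So we only need to check the endpoints.
The endpoint $Y_i=w$ was treated above.
At $Y_i=0$, we use \eqref{eq:tangent}, $2\alpha/k\ge s\alpha\ge\alpha_j$ and $(1-w)^k\le(1-w)^2$ to get
\[
    \|1-w\xi_\alpha\|_k^2\le1-\alpha_j\bigl(1-(1-w)^2\bigr)=N_j^2 .
\]

\medskip\noindent\emph{Item 2.}
Normalize $Y_1+Y_2=1$, so that $w\le1$.
We have $N_1\ge Y_1-\alpha_1w$.
By Minkowski's inequality,
\[
    Y_1+N_2\ge\bigl\|Y_1+(Y_2-w\xi_{\alpha_2})_+\bigr\|_2\ge\|1-w\xi_{\alpha_2}\|_2 .
\]
The function
\[
    \eta(\beta)=\|1-w\xi_\beta\|_2-\|1-w\xi_\beta\|_1
    =\sqrt{1-\beta(2w-w^2)}-(1-\beta w)
\]
is concave on $[0,1]$ and vanishes at $0$.
Hence $\eta(\alpha_2)\ge s\,\eta(\alpha)$.
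With $Z=1-w\xi_\alpha$, we conclude that
\begin{align*}
    N_1+N_2
    \ \ge\ 1-\alpha w+\eta(\alpha_2)
    &\ \ge\ (1-s)\|Z\|_1+s\|Z\|_2\\
    &\ \ge\ \|Z\|_1^{1-s}\,\|Z\|_2^{s}
    \ \ge\ \|Z\|_{2/(2-s)}
    \ \ge\ \|Z\|_k .
\end{align*}
The last three steps use the inequality of arithmetic and geometric means, H\"older's inequality, and $k\le2/(2-s)$.
This proves \eqref{eq:norm}.
\end{proof}

\end{document}
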